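\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\wt}{1^\top}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Bounded uniformity and small bias at every threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the tail of the Hamming weight of a $k$-wise uniform distribution on $\pmo^n$ can lie above, and how far below, the binomial tail. The bounds are tight up to absolute constant factors for every $k<n$ and every threshold. This answers a question of Derksen, Ivanov, Lee, and Viola (2024), whose bounds for large thresholds require $k\le(n/9)^{1/3}$ and are apart by a factor exponential in $k$.

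The main step is to show that the Chebyshev--Markov bound on the mass of a single weight is attained up to a factor of $11$. For even $k$ we also show that it is attained up to a factor $1-O(k/n)$, and we extend this to biased bits. In particular, we remove the loss in the estimate of Peled, Yadin, and Yehudayoff (2011) for the probability that $k$-wise independent bits are all $1$.

Finally, for even $k$ the largest tails are attained, up to a constant factor, by distributions that are also $O(k/n)^{k/2}$-biased and supported on $2k+2$ weights.
\end{abstract}

\section{Introduction and our results}

A distribution $D$ on $\pmo^n$ is \emph{$k$-uniform} if $\E[D^S]=0$ whenever $1\le|S|\le k$, where $D^S:=\prod_{i\in S}D_i$. It is \emph{$\eps$-biased} if $|\E[D^S]|\le\eps$ for every nonempty $S$. Many applications of these distributions use only that the weight $\wt D:=\sum_iD_i$ behaves like $B:=\wt U$, where $U$ is uniform. This paper asks how large the difference can be.

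Weights lie in $\Omega:=\{-n,-n+2,\dots,n\}$, and we put $b(t):=\Pr[B=t]$. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. We write $x\asymp y$ for $cy\le x\le Cy$. A subscript $\eps$ allows the constants to depend on $\eps$.

Our answers involve the Krawtchouk polynomials. Let $K_j$ be the polynomial of degree $j$ with $K_j(\wt x)=\sum_{|S|=j}x^S$ on $\pmo^n$. Set
\[
 \psi_j:=\binom nj^{-1/2}K_j,\qquad
 \lambda_d(t):=\Bigl(\sum_{j=0}^d\psi_j(t)^2\Bigr)^{-1},\qquad
 \beta_j:=\sqrt{j(n+1-j)} .
\]
The $\psi_j$ are orthonormal with respect to $B$, and $\lambda_d$ is known as the Christoffel function.

\subsection{Bounded uniformity}

For even $k$, the moment method \cite{SSS95,BR94} shows that every $k$-uniform $D$ satisfies
\begin{equation}\label{eq:moment}
 \Pr[|\wt D|\ge t]\le\sqrt2\,\Bigl(\frac{kn}{et^2}\Bigr)^{k/2}.
\end{equation}
It is also known that $|\Pr[\wt D\ge t]-\Pr[B\ge t]|\le C/\sqrt k$ for all $t$ \cite{BGP12,DGJSV10,DKN10}. Benjamini, Gurel-Gurevich, and Peled \cite{BGP12} observed that the theory of the classical moment problem bounds this error by $\lambda_{\lfloor k/2\rfloor}(t)$. However, the extremal distributions of that theory need not be supported on $\Omega$, so they do not give lower bounds.

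Bun and Steinke \cite{BS15} proved a lower bound for $t=c\sqrt{kn}$ and $k\ge C\log n$. Derksen, Ivanov, Lee, and Viola \cite{DILV2} gave two more. The first is an error of $c\sqrt{n/k}\,b(t)$. The second is a tail of
\begin{equation}\label{eq:dilv}
 \frac1{3k^{3/2}}\Bigl(\frac{kn}{16t^2}\Bigr)^{k/2}
 \qquad\text{for $k\le(n/9)^{1/3}$ and $t\ge\sqrt{kn}$,}
\end{equation}
which is smaller than \eqref{eq:moment} by a factor exponential in $k$. They asked for the best possible error at every threshold.

\paragraph{Our results.}
We answer this question for all parameters, and separately for each sign of the error.

\begin{theorem}\label{thm:main}
Let $1\le k<n$, $d=\lfloor k/2\rfloor$, and $0\le t\in\Omega$. With $D$ ranging over the $k$-uniform distributions on $\pmo^n$,
\begin{align}
 \max_D\Pr[\wt D\ge t]-\Pr[B\ge t]&\asymp\lambda_d(t),\label{eq:above}\\
 \Pr[B\ge t]-\min_D\Pr[\wt D\ge t]&\asymp\frac{n\,b(t)}{t+\sqrt{kn}} .\label{eq:below}
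\end{align}
\end{theorem}

Negative thresholds are covered too, because $\Pr[\wt D\ge t]=1-\Pr[\wt(-D)\ge2-t]$.

The function $\lambda_d$ changes behavior around $t_*:=2\beta_{d+1}$, which is about $\sqrt{2kn}$ when $1\ll k\ll n$. On either side it has a closed form.

\begin{proposition}\label{prop:est}
Let $k,d,t$ be as in Theorem~\ref{thm:main}, and let $0<\eps<1$.
\begin{enumerate}
\item If $t\le(1-\eps)t_*$, then $\lambda_d(t)\asymp_\eps\sqrt{n/k}\;b(t)$.
\item If $t\ge(1+\eps)t_*$, then
$\lambda_d(t)\asymp_\eps\prod_{j=1}^d\Bigl(2\beta_j\big/\bigl(t+\sqrt{t^2-4\beta_j^2}\,\bigr)\Bigr)^2$.
\item If $t\ge\sqrt{kn}$, then $\lambda_d(t)\ge\frac12\bigl(\frac{dn}{e^2t^2}\bigr)^d$. If $t\ge2k\sqrt n$, then $\lambda_d(t)\asymp d!\,(n/t^2)^d$.
\end{enumerate}
\end{proposition}

Item 1 shows that the first lower bound of \cite{DILV2} is tight up to $(1-\eps)t_*$. Item 3 extends \eqref{eq:dilv} to all $k<n$, with a better base and without the factor $k^{-3/2}$. It also shows that for even $k$ and $t\ge2k\sqrt n$ the largest error is of order
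\[
 \sqrt k\,\Bigl(\frac{kn}{2et^2}\Bigr)^{k/2},
\]
so neither \eqref{eq:moment} nor \eqref{eq:dilv} has the right base. Theorem~\ref{thm:main} also holds in the window $t=(1\pm\eps)t_*$, but there we do not simplify the sum that defines $\lambda_d$.

The paper \cite{DILV2} also asks whether every $k$-uniform distribution has mass $k^{-O(1)}$ at weights of order $\sqrt{n\log k}$. For the tail the answer is yes once $k$ is large enough. In fact the tail is binomial up to a constant factor for all $t\le c\sqrt{kn}$.

\begin{corollary}\label{cor:rel}
If $1\le k<n$, $D$ is $k$-uniform, and $t\in\Omega$ satisfies $0\le t\le\sqrt{kn}/2$, then
\[
 \Bigl|\frac{\Pr[\wt D\ge t]}{\Pr[B\ge t]}-1\Bigr|\le C\,\frac{t+\sqrt n}{\sqrt{kn}} .
\]
\end{corollary}

This uses only the classical upper bound and Proposition~\ref{prop:est}. Related multiplicative approximations for Gaussian halfspaces appear in \cite{DIKL26}.

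\subsection{Point masses}

The threshold $t=n$ has a literature of its own. Let $M(n,k,p)$ be the largest probability that $n$ bits, which are $k$-wise independent and each equal to $1$ with probability $p$, are all $1$. The case of odd $k$ reduces to that of even $k$, and for even $k$ it is shown in \cite{BGP12} that
\[
 M(n,k,p)\le\widetilde M(n,k,p):=\frac{p^n}{\Pr[\Bin(n,1-p)\le k/2]} .
\]
For $k\le cN$, where $N=np(1-p)-1$, Peled, Yadin, and Yehudayoff \cite{PYY11} proved
\begin{equation}\label{eq:pyy}
 M(n,k,p)\ge\frac ck\exp\Bigl(-\frac{Ck}{V(N/k)}\Bigr)\widetilde M(n,k,p),
 \qquad V(a):=e^{\sqrt{\log a\,\log\log a}} .
\end{equation}
Exact formulas for $p$ near $0$ and near $1$ are given in \cite{BEKK26}.

\paragraph{Our results.}
For unbiased bits we lose only a constant, at every weight and for every $k$. This is the main ingredient of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:atom}
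Let $1\le k<n$, $d=\lfloor k/2\rfloor$, and $t\in\Omega$. With $D$ ranging over the $k$-uniform distributions,
\[
 \tfrac1{11}\lambda_d(t)\le\max_D\Pr[\wt D=t]\le\lambda_d(t).
\]
\end{theorem}

Taking $t=n$, the least min-entropy of a $k$-uniform distribution is $\log_2\sum_{j\le d}\binom nj+O(1)$.

When $k$ is even and small compared to the variance, the constant tends to $1$. This holds for biased bits, and even if the weight is confined to a residue class as in \cite{BHLV19}. Write $|D|$ for the number of ones in $D$. Let $\lambda_d^{(p)}$ be defined like $\lambda_d$, using the orthonormal polynomials of $\Bin(n,p)$.

\begin{theorem}\label{thm:sharp}
Let $k=2d\ge2$, $0<p<1$, and $v=np(1-p)$. Let $m\ge1$ be an integer with $km^2\le cv$. For every $w\in\{0,\dots,n\}$ there is a $k$-wise independent $D$ on $\{0,1\}^n$ with marginals $p$ such that $|D|\equiv w\pmod m$ always, and
\[
 \Pr[|D|=w]\ge\bigl(1-Ckm^2/v\bigr)\lambda_d^{(p)}(w).
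\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $k\ge2$ be even.
\begin{enumerate}
\item If $k\le c\,np(1-p)$, then $M(n,k,p)\ge\bigl(1-\frac{Ck}{np(1-p)}\bigr)\widetilde M(n,k,p)$.
\item If $k\le cn$ and $t\in\Omega$, there is a $k$-uniform $D$ such that $\Pr[\wt D\ge t]\ge(1-Ck/n)\Pr[X\ge t]$ for every real random variable $X$ with the same first $k$ moments as $B$.
\end{enumerate}
\end{corollary}

Item 1 replaces the loss in \eqref{eq:pyy} by a constant, and by $1-o(1)$ when $k=o(N)$. Item 2 says that for even $k=o(n)$ the classical moment problem gives the asymptotically exact tail bound at every threshold.

\subsection{Small-bias}

In \cite{DILV2} the lower bounds for bounded uniformity are transferred to small-bias distributions by symmetrizing and adding noise. The resulting distributions use $Ck^2$ weights. The transfer moves the threshold by up to $k$, and the analogue of \eqref{eq:dilv} again needs $k\le(n/9)^{1/3}$.

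\paragraph{Our results.}
We obtain the optimal error with no shift and no restriction on the size of $k$.

\begin{theorem}\label{thm:sb}
Let $2\le k<n$ be even and $0\le t\in\Omega$. There is a distribution $D$ that is $k$-uniform, $(Ck/n)^{k/2}$-biased, supported on at most $2k+2$ weights, and satisfies
\[
 \Pr[\wt D\ge t]-\Pr[B\ge t]\ge c\,\lambda_{k/2}(t).
\]
\end{theorem}

Apart from the value of $C$, the bias cannot be improved at $t=n$. Indeed, an $\eps$-biased distribution puts mass at most $2^{-n}+\eps$ on any string, while $\lambda_{k/2}(n)\ge(k/2en)^{k/2}$.

\section{Proof of Theorem~\ref{thm:atom}}\label{sec:atom}

We start as in \cite{PYY11}. By duality it suffices to bound polynomials that are nonnegative on $\Omega$, and the extreme ones have their roots in adjacent pairs. The argument in \cite{PYY11} merges each pair into a double root and bounds the resulting change, which causes the loss in \eqref{eq:pyy}. We leave the roots in place. We write the polynomial in terms of $q(x)q(x+2)$, and observe that its expectation is a quadratic form in $q$ that is diagonal in the Krawtchouk basis. The same form appears in spectral proofs of the linear programming bound for codes, for example \cite{NS09}.

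The upper bound is the case $X=X'$ of the following classical inequality.

\begin{lemma}[Chebyshev--Markov--Stieltjes; {\cite[Theorems 2.5.2 and 2.5.4]{Akh65}}, see \cite{BGP12}]\label{lem:cms}
Let $2d\le n$, and let $X,X'$ be real random variables with the same first $2d$ moments as $B$. Then $\Pr[X\ge t]-\Pr[X'>t]\le\lambda_d(t)$ for every $t$.
\end{lemma}

For the lower bound we recall a standard fact. If a random variable on $\Omega$ has the same first $k$ moments as $B$, then a uniformly random string of that weight is $k$-uniform. The same holds for $\Bin(n,p)$ and $k$-wise independent bits with marginals $p$ (see \cite{PYY11}).

The next lemma combines duality with Gale's evenness condition \cite{Gal63}. Its use in discrete moment problems goes back to \cite{KN77,Pre88}.

\begin{lemma}\label{lem:dual}
Let $I=\{x_0,x_0+m,\dots,x_1\}$ have at least $k+1$ points. Let $w\in I$ and $\mu\ge0$, and let $X$ be a bounded random variable. Suppose $\E[P(X)]\ge\mu P(w)$ for every polynomial of degree exactly $k$ of the form
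\[
 P(x)=L(x)\,q(x)\,q(x+m),\qquad L\in\{1,\ x-x_0,\ x_1-x,\ (x-x_0)(x_1-x)\},
\]
where $q$ is a real polynomial with $q(x)q(x+m)\ge0$ on $x_0+m\Z$. Then some random variable $X'$ on $I$ has the same first $k$ moments as $X$ and satisfies $\Pr[X'=w]\ge\mu$.
\end{lemma}

\begin{proof}
The polynomials of degree at most $k$ that are nonnegative on $I$ form a pointed polyhedral cone of dimension $k+1$. A generator $P$ of an extreme ray makes $k$ independent constraints tight. So it has $k$ simple roots in $I$ and no other roots.

Split these roots into maximal runs of consecutive points of $I$. No run contains both endpoints of $I$. A run containing neither has even length, since $P$ is positive on both sides of it. From each odd run remove the endpoint of $I$, and let $L$ be the product of the corresponding factors. The remaining roots form pairs $\{r,r+m\}$. With $q(x):=\prod_r(x-r-m)$, the polynomial $P$ is a positive multiple of one of the stated form.

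Hence the functional $P\mapsto\E[P(X)]-\mu P(w)$ is nonnegative on the cone. By Farkas' lemma it equals $P\mapsto\sum_{x\in I}\nu_xP(x)$ for some $\nu_x\ge0$. Adding mass $\mu$ at $w$ to $\nu$ gives the law of $X'$.
\end{proof}

Let $\cA$ be the adjacency operator of the cube, acting on functions of the weight:
\[
 (\cA q)(x):=\frac{n-x}2\,q(x+2)+\frac{n+x}2\,q(x-2).
\]
We use the standard identities, valid on $\Omega$,
\begin{equation}\label{eq:kraw}
 \cA\psi_j=(n-2j)\psi_j,\qquad x\,\psi_j=\beta_{j+1}\psi_{j+1}+\beta_j\psi_{j-1}.
\end{equation}
Note that $\beta_0=\beta_{n+1}=0$, that $\beta_j$ increases for $j\le(n+1)/2$, and that $2\beta_j\le n+1$.

Since $\lambda_d$ is even, we fix $0\le t\in\Omega$. Define
\[
 \phi_j:=\sqrt{b(t)}\,\psi_j(t),\qquad \sigma^2:=\frac{n^2-t^2}2+n .
\]
The $\phi_j$ are the coefficients of the unit vector $\delta_t:=\mathbf 1_{\{t\}}/\sqrt{b(t)}$ in the basis $\psi_0,\dots,\psi_n$. So we may define a random variable $Y$ by $\Pr[Y=n-2j]=\phi_j^2$. With $\tau:=n-2d\ge1$ we have
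\begin{equation}\label{eq:kappa}
 \Pr[Y\ge\tau]=b(t)/\lambda_d(t).
\end{equation}
We need two properties of $Y$, whose proofs we postpone.

\begin{lemma}\label{lem:Y}
$\Pr[Y\ge\sigma/2]\ge3/32$, and $\E[Y\mid Y\ge\tau]\le\tau+6\sigma$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:atom}.}
If $\tau<\sigma/2$, then \eqref{eq:kappa} and Lemma~\ref{lem:Y} give $b(t)\ge\frac3{32}\lambda_d(t)$, and we take $D=U$. So assume $\tau\ge\sigma/2$. Then $\E[Y\mid Y\ge\tau]\le13\tau$.

Since $k\le2d+1\le n$, it is enough to construct a $(2d+1)$-uniform distribution. Apply Lemma~\ref{lem:dual} with $I=\Omega$, $m=2$, and degree $2d+1$. The degree is odd, so $L$ is linear. After scaling, and shifting $q$ if necessary, $P$ is one of
\[
 P_+(x):=\frac{n-x}2\,q(x)q(x+2),\qquad P_-(x):=\frac{n+x}2\,q(x)q(x-2).
\]
Here $\deg q=d$, and \emph{both} $P_+$ and $P_-$ are nonnegative on $\Omega$.

We have $P_++P_-=q\cdot\cA q$. We also have $\E[P_+(B)]=\E[P_-(B)]$, because $(n-x)b(x)=(n+x+2)b(x+2)$. Writing $q=\sum_{j\le d}a_j\psi_j$, we get from \eqref{eq:kraw} that
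\[
 2\,\E[P(B)]=\sum_{j\le d}(n-2j)a_j^2 .
\]
All the coefficients $n-2j$ are at least $\tau$. Two applications of Cauchy--Schwarz now give
\begin{align*}
 P(t)\le q(t)\,(\cA q)(t)
 &\le2\,\E[P(B)]\Bigl(\sum_{j\le d}\frac{\psi_j(t)^2}{n-2j}\Bigr)^{1/2}\Bigl(\sum_{j\le d}(n-2j)\psi_j(t)^2\Bigr)^{1/2}\\
 &\le\frac{2\,\E[P(B)]}{\lambda_d(t)}\Bigl(\frac{\E[Y\mid Y\ge\tau]}{\tau}\Bigr)^{1/2}
 \le\frac{2\sqrt{13}\,\E[P(B)]}{\lambda_d(t)} .
\end{align*}
Thus Lemma~\ref{lem:dual} applies with $\mu=\lambda_d(t)/11$. \qed

\subsection{Proof of Lemma~\ref{lem:Y}}

We first record how fast $\psi_j(t)$ grows with $j$. When $t\ge2\beta_j$, let $z_j:=\frac12\bigl(t+\sqrt{t^2-4\beta_j^2}\bigr)$, which is the larger solution of $z=t-\beta_j^2/z$.

\begin{claim}\label{claim:ratio}
Suppose $1\le\ell\le(n+1)/2$ and $t\ge2\beta_\ell$. Then for $1\le j\le\ell$ we have $\psi_j(t)>0$ and $y_j:=\beta_j\psi_j(t)/\psi_{j-1}(t)\ge z_j$.
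\end{claim}

\begin{proof}
The $z_j$ decrease, and $y_1=t\ge z_1$. By \eqref{eq:kraw} and induction, $y_{j+1}=t-\beta_j^2/y_j\ge t-\beta_j^2/z_j=z_j\ge z_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
By \eqref{eq:kraw}, $\E[Y^i]=\langle\delta_t,\cA^i\delta_t\rangle$. With $w=(n-t)/2$, a direct computation gives $\cA\delta_t=\beta_w\delta_{t+2}+\beta_{w+1}\delta_{t-2}$. Hence the odd moments of $Y$ vanish, so $Y$ is symmetric. Moreover,
\[
 \E[Y^2]=\beta_w^2+\beta_{w+1}^2=\sigma^2,\qquad
 \E[Y^4]=\sigma^4+\beta_{w-1}^2\beta_w^2+\beta_{w+1}^2\beta_{w+2}^2\le3\sigma^4 .
\]
Here terms with an index out of range are zero, and we used $\beta_{i\pm1}^2\le2\beta_i^2$ for $1\le i\le n$. The Paley--Zygmund inequality gives $\Pr[Y^2\ge\sigma^2/4]\ge3/16$, and the first assertion follows by symmetry.

For the second assertion we may assume $n\ge2\sigma$, as otherwise $Y\le2\sigma$ always. Let $\ell\le d$ be the largest index with $n-2\ell\ge2\sigma$. Then $n-2\ell\le\max\{\tau,2\sigma+2\}$. For $1\le j\le\ell$,
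\[
 t^2-4\beta_j^2=(n+1-2j)^2-(2\sigma^2+1)\ge2\sigma^2 .
\]
By Claim~\ref{claim:ratio} and $\sigma^2\ge n$,
\[
 \frac{\phi_j}{\phi_{j-1}}\ge\frac{z_j}{\beta_j}\ge1+\frac{\sqrt2\,\sigma}{n+1}\ge1+\frac1{\sqrt2\,\sigma},
\]
so $\phi_j^2\ge(1+1/\sigma)\phi_{j-1}^2$. Therefore, for every $i\ge1$,
\[
 \Pr[Y\ge n-2\ell+2i\mid Y\ge n-2\ell]\le(1+1/\sigma)^{-i}.
\]
Summing over $i$ gives $\E[Y\mid Y\ge n-2\ell]\le n-2\ell+2\sigma\le\tau+6\sigma$. Conditioning on $Y\ge\tau$ instead only adds smaller values of $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Theorem~\ref{thm:atom} gives \eqref{eq:above} when $\lambda_d(t)$ is much larger than $\Pr[B\ge t]$. For the other thresholds, and for \eqref{eq:below}, we perturb the uniform distribution by a bounded function. Such a perturbation can be applied with either sign.

Let $f(x)$ be the indicator of $\wt x\ge t$. Let $\cP$ be the real span of the monomials $x^S$ with $|S|\le k$ or $|S|\ge n-k$. The large sets are needed only in Section~\ref{sec:sb}. Put
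\[
 \Gamma:=\frac{n\,b(t)}{t+\sqrt{kn}},\qquad s:=C_0\,\frac{t+\sqrt{kn}}n,
\]
where $C_0$ is a fixed, sufficiently large constant. Thus $b(t)/s=\Gamma/C_0$.

\begin{lemma}\label{lem:perturb}
If $s\le1/2$, there is $h\colon\pmo^n\to[-1,1]$ orthogonal to $\cP$ with $\E[h(U)f(U)]\ge b(t)/(8s)$.
\end{lemma}

We prove this in Section~\ref{sec:perturb}. We also use the following case of Proposition~\ref{prop:est}, which is proved independently in Section~\ref{sec:est}. Since $t_*\ge\sqrt{kn}$,
\begin{equation}\label{eq:small-t}
 \lambda_d(t)\le C\sqrt{n/k}\;b(t)\le C\,\Gamma\qquad\text{if }t\le\sqrt{kn}/2 .
\end{equation}
For larger $t$, note that $b(x+2)/b(x)=(n-x)/(n+x+2)$ decreases in $x$. Summing a geometric series gives
\begin{equation}\label{eq:large-t}
 \Pr[B\ge t]\le\frac{n+t+2}{2t+2}\,b(t)\le\frac nt\,b(t)\le3\Gamma\qquad\text{if }t>\sqrt{kn}/2 .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:main}.}
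Let $E^+$ and $E^-$ be the left-hand sides of \eqref{eq:above} and \eqref{eq:below}. Lemma~\ref{lem:cms} gives $E^\pm\le\lambda_d(t)$, and clearly $E^-\le\Pr[B\ge t]$. By \eqref{eq:small-t} and \eqref{eq:large-t}, $E^-\le C\Gamma$. This proves both upper bounds.

Next we show that
\begin{equation}\label{eq:both}
 \min\{E^+,E^-\}\ge c\,\Gamma .
\end{equation}
If $s\le1/2$, take $h$ from Lemma~\ref{lem:perturb}. The functions $1\pm h$ are densities of $k$-uniform distributions, and their errors are $\pm\E[hf]$. If $s>1/2$, use the parity $h(x)=x^{[n]}$ instead, which is allowed because $k<n$. With $w=(n-t)/2\le n/2$,
\[
 |\E[hf]|=2^{-n}\Bigl|\sum_{i\le w}(-1)^i\binom ni\Bigr|=2^{-n}\binom{n-1}w\ge\frac{b(t)}2\ge\frac{b(t)}{4s}.
\]
This proves \eqref{eq:both}, and hence \eqref{eq:below}.

It remains to show $E^+\ge c\lambda_d(t)$. For $t\le\sqrt{kn}/2$ this follows from \eqref{eq:both} and \eqref{eq:small-t}. For larger $t$, Theorem~\ref{thm:atom}, \eqref{eq:large-t}, and \eqref{eq:both} give
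\[
 \tfrac1{11}\lambda_d(t)\le E^++\Pr[B\ge t]\le E^++3\Gamma\le CE^+ .\qed
\]

\subsection{Proof of Lemma~\ref{lem:perturb}}\label{sec:perturb}

We use a classical device for lower bounds in $L_1$ approximation. We test against an oscillation that is too fast to correlate with $\cP$ but still detects the jump of $f$. The following claim controls the contribution from the smooth part of the tail.

\begin{claim}\label{claim:diff}
Let $\Delta_j:=b(t+2j)-b(t+2j+2)$ for $j\ge0$. This sequence is nonnegative and unimodal, and $\max_j\Delta_j\le6\,b(t)(t+\sqrt n)/n$.
\end{claim}

\begin{proof}
For $x=t+2j\le n$ we have $\Delta_j=b(x)(2x+2)/(n+x+2)$ and
\[
 \frac{\Delta_{j+1}}{\Delta_j}=\frac{(n-x)(x+3)}{(n+x+4)(x+1)} .
\]
This ratio exceeds $1$ exactly when $(x+2)^2<n+2$. So the sequence is unimodal, and its maximum occurs at some $x\le\max\{t,\sqrt{n+2}\}$. There $\Delta_j\le2b(t)(x+1)/n$.
\end{proof}

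\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
By the duality of $L_1$ and $L_\infty$, it suffices to show that $\|f-P\|_1\ge b(t)/(8s)$ for every $P\in\cP$. Choose $\theta\in(0,\pi/6]$ with $\sin\theta=s$, and let $g(x):=e^{i\theta\,\wt x}$. Then
\[
 \|f-P\|_1\ge|\E[fg]|-|\E[Pg]| .
\]

For the first term let $\omega:=e^{2i\theta}$, so that $|1-\omega|=2s$. Summation by parts gives
\[
 2s\,|\E[fg]|=\Bigl|b(t)-\sum_{j\ge0}\Delta_j\omega^{j+1}\Bigr| .
\]
A second summation by parts and unimodality bound the last sum by $2\max_j\Delta_j/(2s)$. By Claim~\ref{claim:diff} this is at most $6b(t)/C_0\le b(t)/2$. Hence $|\E[fg]|\ge b(t)/(4s)$.

For the second term we may assume $\|f-P\|_1\le1$, since $b(t)\le n^{-1/2}\le s$. So $\|P\|_1\le2$. Write $P=P_0+x^{[n]}P_1$ with $P_0,P_1$ of degree at most $k$. The two summands are orthogonal, because $s\le1/2$ forces $2k<n$. A polynomial $Q$ of degree at most $k$ satisfies $\|Q\|_4\le3^{k/2}\|Q\|_2$ by Bonami's lemma \cite[Chapter 9]{OD14}. So $\|P\|_4\le\sqrt2\cdot3^{k/2}\|P\|_2$. H\"older's inequality $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$ then yields $\|P\|_2\le4\cdot3^k$.

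Since $g(x)=\prod_j(\cos\theta+ix_j\sin\theta)$, its Fourier weight on level $j$ is $\Pr[\Bin(n,s^2)=j]$. Let $u:=s\sqrt n$. As $s^2\le1/2$, the total weight on the levels of $\cP$ is at most
\[
 2\Pr[\Bin(n,s^2)\le k]\le2e^k\,\E\bigl[e^{-\Bin(n,s^2)}\bigr]\le2e^{k-u^2/2}.
\]
We have $u^2\ge C_0^2(k+t^2/n)$. So for $C_0$ large enough,
\[
 |\E[Pg]|\le4\sqrt2\cdot3^ke^{k/2-u^2/4}\le\frac{2^{-t^2/n}}{16u}\le\frac{b(t)}{8s}.
\]
The last step is the standard estimate $b(t)\ge2^{-t^2/n}/(2\sqrt n)$ (see \cite[Lemma 23]{BHLV19}).
\end{proof}

\section{Proofs of Proposition~\ref{prop:est} and Corollary~\ref{cor:rel}}\label{sec:est}

We keep the notation $\phi_j$, $\sigma$, $Y$, $y_j$, $z_j$ of Section~\ref{sec:atom}.

\paragraph{Item 1, upper bound.}
We use an identity of Dombrowski--Fricke type \cite{DF75}:
\begin{equation}\label{eq:df}
 G_j:=\sum_{i\le j}(n-2i)\phi_i^2=\beta_{j+1}^2(\phi_j^2+\phi_{j+1}^2)-t\beta_{j+1}\phi_j\phi_{j+1}.
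\end{equation}
To check it, put $\pi_j:=\beta_j\beta_{j+1}\phi_{j-1}\phi_{j+1}$. By \eqref{eq:kraw}, the right-hand side equals $\beta_{j+1}^2\phi_j^2-\pi_j$, and the same expression at index $j-1$ equals $\beta_j^2\phi_j^2-\pi_j$. Their difference is $(n-2j)\phi_j^2$, and the expression vanishes at index $-1$.

Let $\ell:=\lfloor(n-1)/2\rfloor\ge d$. For $d\le j\le\ell$ set
\[
 \xi_j:=\frac t{2\beta_{j+1}}\le\min\Bigl\{1-\eps,\ \sqrt{\tfrac{2(d+1)}{j+1}}\Bigr\},\qquad
 \alpha_j:=\frac1{(j+1)(1-\xi_j)} .
\]
By \eqref{eq:df}, $G_j\ge\beta_{j+1}^2(1-\xi_j)(\phi_j^2+\phi_{j+1}^2)$. Hence $(n-2j)(\phi_j^2+\phi_{j+1}^2)\le\alpha_jG_j$. It follows that $G_{j+1}\le(1+\alpha_j)G_j$ for $d\le j<\ell$, and that for $d<j<\ell$,
\[
 G_{j+1}\le G_{j-1}+\alpha_jG_j\le(1+\alpha_j+\alpha_j\alpha_{j-1})\,G_{j-1}.
\]
Apply the last inequality for $j=d+1,d+3,\dots$, followed by at most one single step. We have $\alpha_j\le\frac1{\eps(j+1)}$ and $\alpha_j\le\frac{1+\xi_j/\eps}{j+1}$. So over these $j$ the sum of $\alpha_j+\alpha_j\alpha_{j-1}$ is at most $\frac12\ln\frac n{d+1}+C_\eps$. Therefore
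\[
 G_\ell\le C_\eps\sqrt{n/(d+1)}\;G_d .
\]
On the other hand, $G_\ell=\E[\max\{Y,0\}]\ge3\sigma/64$ by Lemma~\ref{lem:Y}, and $\sigma\ge c_\eps n$ because $t\le(1-\eps)(n+1)$. By \eqref{eq:kappa}, $b(t)/\lambda_d(t)\ge G_d/n\ge c_\eps\sqrt{k/n}$.

\paragraph{Item 1, lower bound.}
By Lemma~\ref{lem:cms} and \eqref{eq:both}, $\lambda_d(t)\ge c\,\Gamma$. This suffices because $t\le t_*\le2\sqrt{kn}$.

\paragraph{Item 2.}
The product in the statement is $\prod_{j\le d}(\beta_j/z_j)^2$, and $\psi_d(t)=\prod_{j\le d}y_j/\beta_j$. Let $\gamma:=(1+\eps)^{-2}$, so that $\beta_j^2/z_j^2\le\gamma$ for $j\le d$. By Claim~\ref{claim:ratio},
\[
 \psi_d(t)^2\le1/\lambda_d(t)\le\psi_d(t)^2/(1-\gamma).
\]
So it suffices to show that $1\le\prod_{j\le d}y_j/z_j\le C_\eps$.

Put $\eta_j:=y_j-z_j\ge0$ and $z_0:=t$. Then $\eta_1=z_0-z_1$, and
\[
 \eta_{j+1}=\frac{\beta_j^2\eta_j}{y_jz_j}+z_j-z_{j+1}\le\gamma\eta_j+z_j-z_{j+1}.
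\]
Summing gives $(1-\gamma)\sum_{j\le d}\eta_j\le z_0-z_d\le t/2$. Since $z_j\ge t/2$, we get $\prod_{j\le d}y_j/z_j\le e^{1/(1-\gamma)}$.

\paragraph{Item 3.}
We may assume $d\ge1$. Let $t\ge\sqrt{kn}$, so that $t^2\ge2\beta_j^2$ for $j\le d$. The monic polynomial $\beta_1\cdots\beta_j\psi_j$ is the characteristic polynomial of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\beta_1,\dots,\beta_{j-1}$. So its roots $r$ are symmetric about $0$ and satisfy $r^2\le4\beta_d^2\le2t^2$. Thus $|t^2-r^2|\le t^2$, and $\psi_j(t)^2\le t^{2j}/(\beta_1\cdots\beta_j)^2$. These bounds at least double with each step in $j$. Hence
\[
 \lambda_d(t)\ge\frac{(\beta_1\cdots\beta_d)^2}{2t^{2d}}=\frac{d!\;n(n-1)\cdots(n-d+1)}{2t^{2d}}\ge\frac12\Bigl(\frac{dn}{e^2t^2}\Bigr)^d .
\]
Now let $t\ge2k\sqrt n$. Then $d^2\le n/16$, so the middle expression is at least $c\,d!\,(n/t^2)^d$. For the upper bound, $z_j\ge t(1-2\beta_j^2/t^2)$ and $\sum_{j\le d}2\beta_j^2/t^2\le1/8$. So Claim~\ref{claim:ratio} gives
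\[
 \lambda_d(t)\le\psi_d(t)^{-2}\le\prod_{j\le d}(\beta_j/z_j)^2\le C\,d!\,(n/t^2)^d.\qed
\]

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
By Claim~\ref{claim:diff}, $b(t+2j)\ge b(t)/2$ for $0\le j\le n/(12(t+\sqrt n))$. Thus $\Pr[B\ge t]\ge c\,n\,b(t)/(t+\sqrt n)$. By Lemma~\ref{lem:cms} and \eqref{eq:small-t}, the additive error is at most $C\sqrt{n/k}\,b(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Here the idea is that $q(x)q(x+m)$ is a difference of two squares, the second of which has small expectation. In this section $X\sim\Bin(n,p)$ and $\|q\|^2:=\E[q(X)^2]$. We write $y$ for the polynomial $x-np$, and $T$ for the shift $(Tq)(x):=q(x+1)$. We assume the hypotheses of the theorem, with $c$ small enough.

\begin{claim}\label{claim:ops}
If $\deg q\le d$, then $\|T^mq-q\|\le Cm\sqrt{d/v}\,\|q\|$. If $\deg q<d$, then $\|yq\|\le3\sqrt{dv}\,\|q\|$.
\end{claim}

\begin{proof}
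Let $\bar p:=1-p$. The Krawtchouk polynomials $e_j$ for $\Bin(n,p)$ are given by
\[
 \sum_je_j(x)z^j=\bigl(1+z\sqrt{\bar p/p}\,\bigr)^x\bigl(1-z\sqrt{p/\bar p}\,\bigr)^{n-x}.
\]
They are orthogonal, with $\|e_j\|^2=\binom nj$. Replacing $x$ by $x+1$ multiplies the series by $1+\zeta/(1-p\zeta)$, where $\zeta=z/\sqrt{p\bar p}$. Therefore
\[
 T=\mathrm{Id}+\sum_{i\ge1}p^{i-1}Z^i,\qquad\text{where } Ze_j:=e_{j-1}/\sqrt{p\bar p}\text{ and }Ze_0:=0 .
\]
On polynomials of degree at most $d$ we have $\|Z\|^2=d/((n-d+1)p\bar p)\le2d/v$. So $\|T-\mathrm{Id}\|\le2\|Z\|$, and $\|T^m-\mathrm{Id}\|\le(1+2\|Z\|)^m-1\le Cm\sqrt{d/v}$.

For the second bound, the normalized polynomials $\bar e_j:=e_j/\|e_j\|$ satisfy
\[
 y\,\bar e_j=\sqrt{p\bar p}\,(\beta_{j+1}\bar e_{j+1}+\beta_j\bar e_{j-1})+(1-2p)\,j\,\bar e_j .
\]
For $j<d$ each of the three coefficients is at most $\sqrt{dv}$ in absolute value.
\end{proof}

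\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $I=\{x_0,\dots,x_1\}$ be the set of $x\in\{0,\dots,n\}$ with $x\equiv w\pmod m$. It has more than $k$ points. The numbers $u_0:=np-x_0$ and $u_1:=x_1-np$ are both at least $v-m\ge v/2$.

We apply Lemma~\ref{lem:dual}. Since $k$ is even, $L$ is constant or quadratic. So up to a positive factor $P=q_1q_2$, where either
\begin{itemize}
\item $\deg q=d$, $q_1=q$, and $q_2=T^mq$; or
\item $\deg q=d-1$, $q_1=(1+y/u_0)\,q$, and $q_2=(1-y/u_1)\,T^mq$.
\end{itemize}
In both cases $q_1,q_2$ have degree at most $d$. By Claim~\ref{claim:ops}, $\|q_i-q\|\le\eta\|q\|$ for $i=1,2$, where $\eta:=Cm\sqrt{d/v}\le1/2$.

Write $P=R^2-S^2$ with $R:=(q_1+q_2)/2$ and $S:=(q_1-q_2)/2$. Then $\|R\|\ge\|q\|/2$ and $\|S\|\le\eta\|q\|\le2\eta\|R\|$. By Cauchy--Schwarz, $\|R\|^2\ge\lambda_d^{(p)}(w)R(w)^2$. Hence
\[
 \E[P(X)]\ge(1-4\eta^2)\|R\|^2\ge(1-4\eta^2)\,\lambda_d^{(p)}(w)\,P(w).
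\]
Lemma~\ref{lem:dual} now gives the law of $|D|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Take $m=1$. For item 1, we have $\bar e_j(n)^2=\binom nj(\bar p/p)^j$, so $\lambda_d^{(p)}(n)=\widetilde M(n,k,p)$. For item 2, take $p=1/2$ to get a $k$-uniform $D$ with $\Pr[\wt D=t]\ge(1-\delta)\lambda_d(t)$, where $\delta=Ck/n<1$. By Lemma~\ref{lem:cms},
\[
 \Pr[X\ge t]\le\Pr[\wt D>t]+\lambda_d(t)\le\Pr[\wt D\ge t]/(1-\delta).\qedhere
\]
\end{proof}

\section{Small-bias distributions with extremal tails}\label{sec:sb}

This section proves Theorem~\ref{thm:sb}. As in \cite{DILV2}, symmetry takes care of the parities of intermediate size, and the support is reduced by counting constraints. The parities of size close to $n$ are handled there by noise. We make them vanish exactly, which is why the threshold does not move. We need one bound on Krawtchouk polynomials.

\begin{lemma}[{\cite[Corollary 16 and Claim 31]{DILV1}}]\label{lem:slice}
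Let $x$ be uniform among the strings of weight $r$. If $|S|\in\{\ell,n-\ell\}$ with $1\le\ell\le n/2$, then $|\E[x^S]|\le(\ell/n+r^2/n^2)^{\ell/2}$.
\end{lemma}

Let $\mathcal D$ be the set of symmetric distributions $D$ with $\E[D^S]=0$ whenever $1\le|S|\le k$ or $|S|\ge n-k$.

\begin{claim}\label{claim:bias}
For even $k\ge2$, every $D\in\mathcal D$ is $(6k/n)^{k/2}$-biased.
\end{claim}

\begin{proof}
Let $\ell:=\min\{|S|,n-|S|\}>k$, and condition on $\wt D=r$. If $r^2/n^2\ge\ell/(2n)$, then Lemma~\ref{lem:slice} bounds the bias by $\min\{1,(3r^2/n^2)^{\ell/2}\}\le(3r^2/n^2)^{k/2}$. Otherwise it bounds the bias by
\[
 \Bigl(\frac{3\ell}{2n}\Bigr)^{\ell/2}\le\Bigl(\frac{3\ell}{2n}\Bigr)^{k/2}\Bigl(\frac34\Bigr)^{(\ell-k)/2}\le\Bigl(\frac{3k}n\Bigr)^{k/2},
\]
where we used $a(3/4)^{a-1}\le2$ for $a=\ell/k$. Now average over $r$. Since $\E[(\wt D)^k]=\E[B^k]\le(kn)^{k/2}$, we get $|\E[D^S]|\le2(3k/n)^{k/2}$.
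\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sb}]
Let $d=k/2$, and let $c_0$ be a small constant. If $k\ge c_0n$, the bias condition is vacuous for $C\ge1/c_0$. We then use Theorem~\ref{thm:main}. The weight distributions of $k$-uniform distributions form a polytope cut out of the nonnegative orthant by $k+1$ equations, so the maximum is attained on at most $k+1$ weights.

Now let $k<c_0n$, and let $E^*$ be the maximum of $\Pr[\wt D\ge t]-\Pr[B\ge t]$ over $D\in\mathcal D$. The weight distributions of $\mathcal D$ are cut out by $2k+2$ equations, so the maximum is attained on at most $2k+2$ weights. By Claim~\ref{claim:bias}, it remains to show that $E^*\ge c\lambda_d(t)$.

Theorem~\ref{thm:sharp} with $p=1/2$ and $m=2$ gives a symmetric $k$-uniform $D_0$ on which $x^{[n]}$ is constant, with $\Pr[\wt D_0=t]\ge\lambda_d(t)/2$. Let $D_1$ be uniform on the strings of the opposite parity, and let $D$ be the even mixture of $D_0$ and $D_1$. Then $D$ is $k$-uniform, and for $|S|\le k$,
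\[
 \E[D^{[n]\setminus S}]=\pm\tfrac12\bigl(\E[D_0^S]-\E[D_1^S]\bigr)=0 .
\]
So $D\in\mathcal D$, and
\begin{equation}\label{eq:sb}
 E^*\ge\lambda_d(t)/4-\Pr[B\ge t].
\end{equation}

Let $s$ and $\Gamma$ be as in Section~\ref{sec:main}. Suppose $s\le1/2$. Symmetrizing the density $1+h$ from Lemma~\ref{lem:perturb} gives an element of $\mathcal D$, so $E^*\ge c\,\Gamma$. For $t\le\sqrt{kn}/2$ we are done by \eqref{eq:small-t}. For larger $t$ we are done by \eqref{eq:large-t} and \eqref{eq:sb}.

Finally suppose $s>1/2$. For $c_0$ small this forces $t\ge n/(4C_0)$, and so $\Pr[B\ge t]\le e^{-n/(32C_0^2)}$ by Hoeffding's inequality. Since $|K_j(t)|\le\binom nj$, we have $\lambda_d(t)\ge1/\sum_{j\le d}\binom nj\ge2^{-H(c_0)n}$, where $H$ is the binary entropy function. Also $n>2/c_0$. So for $c_0$ small enough $\Pr[B\ge t]\le\lambda_d(t)/8$, and \eqref{eq:sb} completes the proof.
\end{proof}

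\end{document}
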